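\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{algorithm}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\kmed}{\textsc{$k$-Median}\xspace}
\newcommand{\kmeans}{\textsc{$k$-Means}\xspace}

\title{\bf A Short Proof of the Tight FPT Approximations\\ for $k$-Median and $k$-Means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cohen-Addad, Gupta, Kumar, Lee and Li showed that metric \kmed and
\kmeans can be approximated within $1+2/e+\eps$ and $1+8/e+\eps$ in
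fixed-parameter time. We give a short proof of both bounds, using no
outside result except that linear programs can be solved in polynomial
time. A greedy rule sorts the facilities into a few groups, we guess the
groups of the optimal facilities, and we round one linear program. The
algorithm is deterministic.
\end{abstract}

\section{Introduction}

How much machinery is needed to approximate \kmed and \kmeans optimally
in FPT time? In both problems we open $k$ facilities in an $n$-point
metric space, and each client pays for reaching the nearest one: it pays
the distance in \kmed, and the squared distance in \kmeans. Cohen-Addad,
Gupta, Kumar, Lee and Li~\cite{CGKLL} obtained the ratios $1+2/e+\eps$
and $1+8/e+\eps$ in time $f(k,\eps)\,n^{O(1)}$. In a separate theorem,
which we do not revisit, they showed that the constants are optimal under
the Gap-ETH.

Their algorithm rests on two substantial results: the core-set theorem of
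Feldman and Langberg~\cite{FL}, and the $(1-1/e)$-approximation for
submodular maximization over a matroid~\cite{CCPV}. The later routes to
these ratios that we know of (see \S\ref{sec:related}) either keep the
core-set, or replace it by an auxiliary clustering followed by sampling,
or go through a much longer polynomial-time algorithm. We show that three
elementary lemmas suffice.

\medskip\noindent\textbf{Our Results.}
We reprove the main theorem of~\cite{CGKLL} (Theorem~1 there), and remove
its use of randomness. Throughout, $p=1$ stands for \kmed and $p=2$ for
\kmeans.

\begin{theorem}[Algorithm for \kmed/\kmeans]\label{thm:main}
Let $p\in\{1,2\}$ and $0<\eps\le1$. In general metrics, a deterministic
algorithm achieves the ratio $1+(3^p-1)/e+\eps$ in time
$(O(k^2/\eps^{p+1}))^k\cdot\poly(n)$. This ratio is $1+2/e+\eps$ for
\kmed and $1+8/e+\eps$ for \kmeans.
\end{theorem}

\noindent\textbf{Roadmap:}
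Section~\ref{sec:alg} contains the whole proof. Appendix~\ref{sec:random},
which the proof does not need, shows that randomization lowers the
factor $k^2$ in the running time to $k\log(2k)$.

\subsection{Our Techniques}

We keep the outer plan of~\cite{CGKLL}. First confine each optimal
facility to a set near a \emph{leader}, so that even the worst choice
from these sets costs about $3^p\,\OPT$. Then choose well enough to close
a $1-1/e$ fraction of the gap to $\OPT$.

The new part is the first step. In~\cite{CGKLL} the leader of a facility
is the closest client in its optimal cluster, and the core-set is there
to make the clients few enough to enumerate. We leave the clients alone.
Instead we give every facility a ball, with the radius that Mettu and
Plaxton~\cite{MP} defined for facility location, and let \emph{any} point
of the ball be its leader. The optimal solution itself certifies that
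some point lies in many of these balls (Lemma~\ref{lem:pierce}). Greedy
piercing, analyzed as for set cover~\cite{Lovasz}, therefore finds a
short list of leaders that serves all facilities at once. The optimum
appears only in the analysis, so no approximate solution has to be
computed first, and nothing is sampled. Taking a facility price
proportional to $\OPT/k$, as we implicitly do, is a familiar device; see,
e.g.,~\cite{COP}.

The second step is classical. It is the independent rounding used for
\textsc{Max Sat} and coverage problems~\cite{GW,AS}, applied at every
distance threshold, with a fallback distance as in Chudak and
Shmoys~\cite{CS}. We prove it in full (Lemma~\ref{lem:round}).

\subsection{Related Work}\label{sec:related}

The closest work after~\cite{CGKLL} is by Dai, Li and Peng~\cite{DLP}.
They obtain tight FPT ratios for top-$cn$ norms, which include \kmed.
They too avoid core-sets, allow leaders that are not clients, and use a
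linear program in place of submodular maximization. To find the leaders
they round a first LP to a $(1+\eps)$-approximate solution with
$O(k\log n/\eps)$ facilities, sample clients according to their cost in
it, and guess among those facilities and the samples.
Lemma~\ref{lem:pierce} replaces this whole stage. Earlier, Goyal, Jaiswal
and Kumar~\cite{GJK} used sampling to get the FPT ratios $3+\eps$ and
$9+\eps$ for constrained variants. Anand and Lee~\cite{AL} get below
$1+2/e$ when facilities may open at all clients. Inamdar~\cite{Inamdar}
extends the ratios of~\cite{CGKLL} to matroid constraints, through the
randomized reduction of~\cite{CGKLL}.

In polynomial time, a recent preprint of OpenAI~\cite{OAI-threshold} gives
a deterministic $(1+2/e+\eps)$-approximation for \kmed, with a polynomial
that depends on $\eps$. For fixed $\eps$ this is stronger than the \kmed
half of Theorem~\ref{thm:main}. Its proof is far longer, and its theorem
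does not cover \kmeans, for which the best polynomial-time ratio we know
of is $4.9+\eps$~\cite{Spectral}. A companion preprint~\cite{OAI-recovery}
reaches $1+2/e+\eps$ with single-exponential dependence on $k$, using
adaptive sampling and submodular maximization. It limits its radius
guesses by a ``population radius'', which, like our radius, is computed
from the input and a guess of the optimal cost.

\subsection{Preliminaries}\label{sec:prelim}

The input is a metric space $(V,d)$ with $n\ge2$ points, clients
$C\subseteq V$, facilities $\F\subseteq V$, and an integer
$1\le k\le|\F|$. Distances are rational, and $\poly(n)$ includes a
polynomial in their bit length. We minimize
$\cost(S):=\sum_{j\in C}d(j,S)^p$ over $S\subseteq\F$ with $|S|\le k$;
a smaller set can be padded to size $k$ without raising its cost. Write
$x_+:=\max(x,0)$.

We may assume $\OPT>0$, since $\OPT=0$ exactly when $C\subseteq\F$ and
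$|C|\le k$. We may also assume that $1/\eps$ is an integer and that
$1/\eps\le n$, since otherwise exhaustive search tries only
$n^k\le\eps^{-k}$ sets.

For the analysis, fix an optimal solution $F^\star$ in which every
facility is nearest to some client. List it as
$f_1^\star,\dots,f_k^\star$, with repetitions if needed. Partition $C$
into sets $C_1^\star,\dots,C_k^\star$, some possibly empty, so that
$f_i^\star$ is a nearest facility of $F^\star$ for every client in
$C_i^\star$.

Finally, we multiply all distances by a power of two so that
\begin{equation}\label{eq:scale}
  k/\eps^p\;\le\;\OPT\;\le\;T,\qquad\text{where } T:=2^pk/\eps^p .
\end{equation}
Such a power exists because doubling the distances multiplies $\OPT$ by
$2^p$. The number $D=\max_{j\in C}d(j,F^\star)$ is one of the $n^2$ input
distances and satisfies $D^p\le\OPT\le nD^p$, so there are only
$O(n^2\log n)$ powers to try. We run the algorithm for each of them, and
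analyze a run in which~\eqref{eq:scale} holds.

\section{The Approximation Algorithm}\label{sec:alg}

\subsection{The Intuition}

Take $p=1$. Grow a ball around a facility $f$ until the clients inside
it have total distance $1$ to its boundary. This ball is small enough:
pushing those clients out to the boundary costs $1$, and we can afford
that for all $k$ optimal facilities because $k\le\eps\,\OPT$. So we may
pretend that no client is closer to its optimal facility than the radius.
Moving that facility by twice the radius then at most triples the
client's distance.

The ball is also large enough. If it contains no optimal facility, then
the clients inside it must cross its boundary to be served, so they pay
at least $1$ in the optimum. Hence every ball contains one of $k$ special
points or an $\Omega(\eps/k)$ share of the optimal cost, and few points
can pierce all the balls.

\subsection{Facility Grouping via Greedy Piercing}\label{sec:group}

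\begin{definition}[Radius]
For $f\in\F$ let $\mu_f(r):=\sum_{j\in C}(r-d(j,f))_+^p$. The
\emph{radius} $r_f$ is the least integer power of $1+\eps$ with
$\mu_f(r_f)\ge1$. The \emph{ball} of $f$ is
$B_f:=\{v\in V: d(v,f)\le r_f\}$.
\end{definition}

Since $\mu_f(r)\le nr^p$, every radius is at least $1/n$. By minimality,
\begin{equation}\label{eq:minimal}
  \mu_f\big(r_f/(1+\eps)\big)<1 .
\end{equation}
In particular $r_f/(1+\eps)<d(j,f)+1$ for every client $j$. Each
$f\in F^\star$ has a client within distance $\OPT^{1/p}\le T$, so its
radius is at most $(1+\eps)(T+1)\le4T$. We therefore discard all
facilities of radius above $4T$. As $T\le4n^3$, the remaining radii take
$O(\eps^{-1}\log n)$ values, and we compute them by scanning these values.

\begin{lemma}[Piercing]\label{lem:pierce}
For every $X\subseteq\F$, some point of $V$ lies in $B_f$ for at least
$|X|/(2T)$ of the facilities $f\in X$.
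\end{lemma}

\begin{proof}
Let $m$ be the largest number of these balls that share a point. At most
$km$ of them meet $F^\star$. If $B_f$ does not meet $F^\star$, then every
client $j$ has $d(j,F^\star)\ge d(f,F^\star)-d(j,f)\ge r_f-d(j,f)$, and so
\begin{equation}\label{eq:heavy}
  \sum_{j\in C\cap B_f}d(j,F^\star)^p\;\ge\;\mu_f(r_f)\;\ge\;1 .
\end{equation}
Summing~\eqref{eq:heavy} over all such $f\in X$ counts each client at most
$m$ times, so there are at most $m\cdot\OPT$ of them. Hence
$|X|\le m(k+\OPT)\le2Tm$.
\end{proof}

Now repeatedly pick a point that lies in the balls of the most facilities
that have no leader yet, and make it their \emph{leader}. By
Lemma~\ref{lem:pierce}, after $\lceil2T\ln n\rceil$ rounds the number of
facilities without a leader is at most $n(1-\frac1{2T})^{2T\ln n}<1$.

A \emph{group} is a maximal set of facilities with the same leader and
the same radius. The number of groups is at most
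\begin{equation}\label{eq:count}
  N:=\lceil2T\ln n\rceil\cdot O(\eps^{-1}\log n)=O(k\,\eps^{-p-1}\log^2n).
\end{equation}
Two facilities $f,g$ in one group are both within $r_f$ of their leader,
so $d(f,g)\le2r_f$.

\subsection{Reduction to a Linear Program}\label{sec:lp}

Given nonempty sets $F_1,\dots,F_k\subseteq\F$, not necessarily distinct,
a \emph{selection} is a set $\{s_1,\dots,s_k\}$ with $s_i\in F_i$ for all
$i$. Under any selection, client $j$ pays at most
\[
  u_j:=\min_{i\in[k]}\ \max_{f\in F_i}\ d(j,f)^p .
\]

\begin{lemma}[Rounding]\label{lem:round}
Given $F_1,\dots,F_k$, one can deterministically find in polynomial time
a selection $S$ such that, for every selection $S^\star$,
\[
  \cost(S)\le\Big(1-\frac1e\Big)\cost(S^\star)+\frac1e\sum_{j\in C}u_j .
\]
\end{lemma}

\begin{proof}
Let $y=(y_1,\dots,y_k)$, where $y_i$ is a probability distribution on
$F_i$. Write $y_i(j,t)$ for the mass that $y_i$ puts on facilities $f$
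with $d(j,f)^p\le t$, and let $Y_j(t):=\sum_iy_i(j,t)$. Choose $y$ to
minimize
\[
  \Phi(y):=\sum_{j\in C}\int_0^{u_j}\big(1-Y_j(t)\big)_+\,dt .
\]
This is a linear program of polynomial size, because $Y_j(t)$ is a linear
form in $y$ that changes at no more than $n$ values of $t$. For the point
masses describing $S^\star$, the integrand is $1$ when $t<d(j,S^\star)^p$
and $0$ otherwise. So the minimizer has $\Phi(y)\le\cost(S^\star)$.

Draw $s_i$ from $y_i$ independently, and let $S=\{s_1,\dots,s_k\}$. Then
\[
  \Pr\big[d(j,S)^p>t\big]=\prod_{i=1}^k\big(1-y_i(j,t)\big)
  \le e^{-Y_j(t)}\le\Big(1-\frac1e\Big)\big(1-Y_j(t)\big)_++\frac1e ,
\]
where the last step uses convexity if $Y_j(t)\le1$ and monotonicity
otherwise. Since $d(j,S)^p\le u_j$ always holds, integrating over
$[0,u_j]$ and summing over $j$ gives
$\E[\cost(S)]\le(1-\frac1e)\Phi(y)+\frac1e\sum_ju_j$.

The product formula lets us compute $\E[\cost(S)]$ exactly, and this
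expectation is affine in each $y_i$. So we can replace $y_1,\dots,y_k$ in
turn by point masses without increasing it.
\end{proof}

Algorithm~\ref{alg:main} applies this lemma to every multiset of $k$ groups.

\begin{algorithm}[ht]
\caption{\texttt{GroupAndRound}}\label{alg:main}
\begin{algorithmic}[1]
\For{each of the $O(n^2\log n)$ scalings from \S\ref{sec:prelim}}
  \State $X\gets\{f\in\F: r_f\le4T\}$
  \For{$\lceil2T\ln n\rceil$ rounds}
    \State pick $v\in V$ maximizing $|\{f\in X: v\in B_f\}|$
    \State make $v$ the leader of these facilities, and remove them from $X$
  \EndFor
  \State group the facilities that have a leader by leader and radius
  \For{every multiset $\{F_1,\dots,F_k\}$ of groups}
    \State compute a selection by Lemma~\ref{lem:round}
  \EndFor
\EndFor
\State output the selection that is cheapest in the original metric
\end{algorithmic}
\end{algorithm}

The bound~\eqref{eq:count} holds for every scaling, right or wrong. So
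the number of multisets per scaling is at most
\[
  \binom{N+k}{k}\le\Big(\frac{e(N+k)}{k}\Big)^k
  =\big(O(\eps^{-p-1})\big)^k(\ln n)^{2k}
  \le\big(O(k^2/\eps^{p+1})\big)^k\cdot n ,
\]
where we used $x^{2k}\le(2k)!\,e^x$ with $x=\ln n$. Forming the groups
and handling one multiset take polynomial time, which gives the running
time in Theorem~\ref{thm:main}.

\subsubsection{Approximation Ratio}

Under the scaling~\eqref{eq:scale}, every optimal facility belongs to a
group. Consider the iteration in which $F_i$ is the group of $f_i^\star$
for each $i$.

\begin{lemma}[Worst Selection]\label{lem:worst}
In this iteration, $\sum_{j\in C}u_j\le(3+6\eps)^p\,\OPT$.
\end{lemma}

\begin{proof}
Let $\rho_i:=r_{f_i^\star}/(1+\eps)$. For $j\in C_i^\star$ put
$a_j:=d(j,f_i^\star)$ and $b_j:=(\rho_i-a_j)_+$, so that
$\rho_i\le a_j+b_j$. By~\eqref{eq:minimal},
$\sum_{j\in C_i^\star}b_j^p<1$ for each $i$. With~\eqref{eq:scale} this
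gives $\|b\|_p^p\le k\le\eps^p\,\OPT$, that is,
$\|b\|_p\le\eps\|a\|_p$.

Every $f\in F_i$ is within $2(1+\eps)\rho_i$ of $f_i^\star$. Hence for
$j\in C_i^\star$,
\[
  u_j^{1/p}\le a_j+2(1+\eps)(a_j+b_j)\le(3+2\eps)\,a_j+4b_j .
\]
By the triangle inequality for the $\ell_p$ norm,
$(\sum_ju_j)^{1/p}\le(3+6\eps)\|a\|_p=(3+6\eps)\,\OPT^{1/p}$.
\end{proof}

\subsubsection{Putting it all together}

In the same iteration $F^\star$ is a selection. By
Lemmas~\ref{lem:round} and~\ref{lem:worst}, the selection $S$ computed
there satisfies
\[
  \cost(S)\le\Big(1-\frac1e+\frac{(3+6\eps)^p}{e}\Big)\OPT
  \le\Big(1+\frac{3^p-1}{e}+27\eps\Big)\OPT .
\]
The output is at least as cheap as $S$. Running the algorithm with
$\eps/27$ in place of $\eps$ proves Theorem~\ref{thm:main}.\qed

\appendix
\section{Extension to a Faster Randomized Algorithm}\label{sec:random}

The text of~\cite{CGKLL} states the Monte Carlo running times
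$(O(\eps^{-2}k\log k))^k\poly(n)$ for \kmed and
$(O(\eps^{-4}k\log k))^k\poly(n)$ for \kmeans. We can meet both by
changing only the choice of leaders, since only the $k$ optimal balls
need to be pierced.

Solve the linear program that minimizes $\sum_{v\in V}z_v$ over $z\ge0$,
subject to $\sum_{v\in B_f}z_v\ge1$ for all $f$ with $r_f\le4T$. Putting
weight $1$ on each point of $F^\star$, plus weight $d(j,F^\star)^p$ on
each client $j$, is feasible by~\eqref{eq:heavy}. So under the
scaling~\eqref{eq:scale} the optimal value is at most $k+\OPT\le2T$.

Sample $\lceil2T\ln(2k)\rceil$ points independently, with probabilities
proportional to $z$. The leader of $f$ is the first sample in $B_f$, and
facilities without a leader are discarded. Each ball is missed with
probability at most $1/(2k)$. So with probability at least $1/2$ every
optimal facility lies in a group, and the analysis of the ratio applies
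unchanged. Repetition reduces the failure probability.

There are now $O(k\,\eps^{-p-1}\log(2k)\log n)$ groups. Using
$(\ln n)^k\le k!\,n$, the running time becomes
$(O(\eps^{-p-1}k\log(2k)))^k\cdot\poly(n)$.

\end{document}
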